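\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}

\title{A short proof of the edge-spectral\\
Erd\H{o}s--Stone--Simonovits theorem and its stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Liu and Zhang proved that if $\chi(F)=r+1\ge 3$, then the spectral radius
of an $F$-free graph $G$ with $m$ edges satisfies
$\lambda^2(G)\le (1-\frac1r+o(1))2m$. We deduce this from the classical
Erd\H{o}s--Stone--Simonovits theorem in less than a page. The idea is to discard
the edges $uv$ whose Perron product $x_ux_v$ is very small or very large. In the
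remaining graph, every vertex of a triangle has small weight, and this suffices
for a random sampling argument. The proof needs no removal lemma, no minimal
counterexample and no bound on the largest Perron coordinate.

The same idea gives short proofs of their walk version and of their stability
theorem, the latter by one argument for all $r\ge 2$. A variant proves the
spectral bound from the Cauchy--Schwarz and Jensen inequalities alone, with a
polynomial error term.
\end{abstract}

\noindent{\bf Keywords:} Spectral radius; Erd\H{o}s--Stone--Simonovits;
Stability; Random sampling.

\noindent{\bf 2020 Mathematics Subject Classification:} 05C50; 05C35.

\section{Introduction}

Two classical theorems describe the densest graphs that avoid a fixed subgraph
$F$ of chromatic number $\chi(F)=r+1\ge 3$. By the Erd\H{o}s--Stone--Simonovits
theorem \cite{ES46,ES66}, the largest size $\ex(n,F)$ of an $F$-free graph of
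order $n$ is $(1-\frac1r+o(1))\frac{n^2}{2}$. By the Erd\H{o}s--Simonovits
stability theorem \cite{Erd67,Sim68}, every $F$-free graph of nearly this size
is close to a Tur\'an graph, that is, a balanced complete $r$-partite graph.
Nikiforov \cite{Nik09a,Nik09b} showed that both theorems remain true when the
average degree is replaced by the spectral radius $\lambda(G)$ of the adjacency
matrix.

\subsection{The edge-spectral Erd\H{o}s--Stone--Simonovits theorem}

The Brualdi--Hoffman--Tur\'an problem asks for bounds on $\lambda(G)$ in terms
of the number $m$ of edges. Extending a result of Nosal \cite{Nos70} on
triangles, Nikiforov \cite{Nik02} proved that $\lambda^2(G)\le(1-\frac1r)2m$ for
$K_{r+1}$-free graphs. The extension to general $F$ was conjectured in
\cite{LLF} and proved by Li, Liu and Zhang in 2025.

\begin{theorem}[Li--Liu--Zhang \cite{LLZ}]\label{thm:main}
Fix a graph $F$ with $\chi(F)=r+1\ge 3$. As $m\to\infty$, every $F$-free graph
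$G$ with $m$ edges satisfies
\[ \lambda^2(G)\le\Big(1-\frac1r+o(1)\Big)2m. \]
\end{theorem}

Let $w_\ell(G)$ count the walks with $\ell$ vertices in $G$, so that
$w_2(G)=2m$. The same authors extended Nikiforov's walk inequality \cite{Nik06}
as follows.

\begin{theorem}[Li--Liu--Zhang \cite{LLZ}]\label{thm:walk}
Fix $\ell\ge1$ and a graph $F$ with $\chi(F)=r+1\ge 3$. As $w_\ell(G)\to\infty$,
every $F$-free graph $G$ satisfies
\[ \lambda^\ell(G)\le\Big(1-\frac1r+o(1)\Big)w_\ell(G). \]
\end{theorem}

\subsection{The edge-spectral stability}

Write $d(G,G'):=|E(G)\triangle E(G')|$ for the edit distance. The symbol
$K_{A,B}$ stands for the complete bipartite graph with parts $A$ and $B$, and
$T_{C,r}$ for an $r$-partite Tur\'an graph with vertex set $C$.

\begin{theorem}[Li--Liu--Zhang \cite{LLZ}]\label{thm:stab}
Given $\eps>0$ and a graph $F$ with $\chi(F)=r+1\ge 3$, there are $\delta>0$ and
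$m_0$ such that every $F$-free graph $G$ with $m\ge m_0$ edges and
$\lambda^2(G)\ge(1-\frac1r-\delta)2m$ has the following property.
\begin{itemize}
\item[\rm(a)] If $r=2$, then $d(G,K_{A,B})\le\eps m$ for some disjoint
$A,B\subseteq V(G)$.
\item[\rm(b)] If $r\ge3$, then $d(G,T_{C,r})\le\eps m$ for some Tur\'an graph
$T_{C,r}$ with $C\subseteq V(G)$.
\end{itemize}
\end{theorem}

The purpose of this paper is to give simpler proofs of these three theorems.

\subsection{Earlier proofs}

The difficulty in Theorem \ref{thm:main} is that $G$ may be sparse, so the
classical theorems say nothing about it directly. The proof in \cite{LLZ} takes
a minimal counterexample with unit Perron vector $\bm x$. Minimality bounds
$x_ux_v$ from below on every edge, and a \emph{flatness lemma}, derived from the
eigen-equation for $\lambda^2$, gives $\max_v x_v=O(m^{-1/4})$. Hence the
counterexample is dense. It is then made $K_{r+1}$-free by the removal lemma of
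Erd\H{o}s, Frankl and R\"odl \cite{EFR}, and Nikiforov's bound is applied.
Theorem \ref{thm:stab} is proved there in separate stages for triangles, for
larger cliques, for general $F$ with $r\ge3$, and for general $F$ with $r=2$.

Fang, Lin and Zhai \cite{FLZ} extended Theorems \ref{thm:main} and
\ref{thm:stab} to graphs with few copies of $F$. Their proof of the spectral
bound combines progressive induction with flatness and removal.

The work closest to ours is that of Li \cite{Li26}. Using a blow-up, the removal
lemma and the Erd\H{o}s--Stone--Simonovits theorem, he showed that
$2\sum_{uv\in E(G)}p_up_v\le 1-\frac1r+o(1)$ for an $F$-free graph $G$ and a
probability vector $\bm p$ \emph{all} of whose entries are small. The spectral
bounds follow on taking $p_v=x_v^2$ and using an entropy inequality, with the
smallness supplied by the flatness lemma of \cite{LLZ}. He also obtained a
weighted stability statement, by randomly rounding a partition of the blow-up,
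and revisited the spectral stability theorems.

\paragraph{Our approach.}
As in Nikiforov's proof for cliques \cite{Nik02}, we start from the
Cauchy--Schwarz bound
\[ \lambda^2(G)\le 2m\,\Phi(G),\qquad\text{where}\quad
   \Phi(G):=2\sum_{uv\in E(G)}x_u^2x_v^2 . \]
One would like to show that $\Phi(G)\le 1-\frac1r+o(1)$, but this is false. The
book $K_2\vee\overline{K_n}$ is $C_5$-free and has $\Phi\to\frac58$. Here the
excess comes from a single edge, whose contribution to $\lambda$ is negligible.

We therefore keep only the edges with $\alpha\le x_ux_v\le\beta$, for a wide
window $[\alpha,\beta]$ around $m^{-1/2}$. In any triangle $uvw$ that survives,
\begin{equation}\label{eq:triangle}
 x_u^2=\frac{(x_ux_v)(x_ux_w)}{x_vx_w}\le\frac{\beta^2}{\alpha}.
\end{equation}
Vertices of large weight may remain, but they lie in no triangle. They do no
harm, because we may assume that every vertex of the forbidden graph lies in a
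triangle. This observation is the new ingredient. It replaces the flatness lemma
and the reduction to dense graphs, while the standard sampling argument of
\cite{KNS,ES83} replaces the removal lemma. Discarding the edges below the window
already occurs in \cite[Section 6]{LLZ}.

For Theorem \ref{thm:stab}, near-equality in the Cauchy--Schwarz inequality makes
$x_ux_v$ almost constant on almost all edges, as in the clique case of
\cite[Section 4]{LLZ}. We then use a dichotomy. If every typical edge meets a
triangle, then \eqref{eq:triangle} makes $\bm x$ almost constant on the typical
vertices, and the classical stability theorem applies. Otherwise, the
neighborhoods of the two ends of a single edge are the required sets $A$ and $B$.

\paragraph{Organization.}
Section \ref{sec:prelim} contains the sampling lemma. Theorems \ref{thm:main}
and \ref{thm:walk} are proved in Section \ref{sec:ESS}, and Theorem
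\ref{thm:stab} in Section \ref{sec:stab}. The complete proof of Theorem
\ref{thm:main} consists of Lemma \ref{lem:key} and Subsection \ref{sec:main}.
The rest is optional: Section \ref{sec:related} records two by-products, and
Appendix \ref{sec:A} reproves the lemma without quoting any extremal theorem.

\paragraph{Notation.}
We fix $F$ with $\chi(F)=r+1\ge3$, and put $a:=1-\frac1r$ and $t:=|V(F)|$. Let
$F^*$ be the complete $(r+1)$-partite graph with parts of size $t$. Since
$F\subseteq F^*$, every $F$-free graph is $F^*$-free. Since $r\ge2$, every vertex
of $F^*$ lies in a triangle.

Sums over $uv\in E(H)$ count each edge once. A nonnegative vector
$\bm x=(x_v)_{v\in V}$ with $\sum_v x_v^2=1$ defines a probability distribution
$p_v:=x_v^2$, and we write $p(S):=\sum_{v\in S}p_v$. For a graph $H$ on $V$, the
quantity $\Phi(H):=2\sum_{uv\in E(H)}p_up_v$ is the probability that two
independent samples from $p$ are adjacent in $H$. In particular, $\Phi(H)\le1$.
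When a graph $G$ is under discussion, $\bm x$ is a nonnegative unit eigenvector
of its adjacency matrix $A_G$ for $\lambda:=\lambda(G)$, so that
$\lambda=2\sum_{uv\in E(G)}x_ux_v$. Logarithms are natural.

\section{Preliminary results}\label{sec:prelim}

We quote two classical results. The second is needed only for Theorem
\ref{thm:stab}.

\begin{theorem}[Erd\H{o}s--Stone--Simonovits \cite{ES46,ES66}]\label{thm:ESS}
For every fixed graph $L$ with $\chi(L)=r+1$, we have
$\ex(n,L)=(a+o(1))\binom n2$ as $n\to\infty$.
\end{theorem}

\begin{theorem}[Erd\H{o}s--Simonovits \cite{Erd67,Sim68}]\label{thm:ESstab}
For every $\eps>0$, there are $\delta>0$ and $n_0$ such that every $F$-free graph
on a set $C$ of $n\ge n_0$ vertices with at least $(a-\delta)\frac{n^2}2$ edges
is within edit distance $\eps n^2$ of some Tur\'an graph $T_{C,r}$.
\end{theorem}

Both are weaker than the results quoted in \cite{LLZ}. The first follows from the
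Erd\H{o}s--Frankl--R\"odl lemma and Tur\'an's theorem, and the second from
Nikiforov's spectral stability theorem.

The next lemma is a variant of Li's weighted theorem \cite{Li26} in which large
weights are allowed.

\begin{lemma}[Sampling lemma]\label{lem:key}
For every $\eps>0$, there is $\theta=\theta(F,\eps)>0$ with the following
property. Let $H$ be an $F$-free graph, and let $\bm x$ be a nonnegative unit
vector on $V(H)$. If $\alpha\le x_ux_v\le\beta$ for all $uv\in E(H)$, where
$\alpha,\beta>0$ and $\beta^2/\alpha\le\theta$, then $\Phi(H)\le a+\eps$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:ESS}, we can fix $n\ge2$ with
$\ex(n,F^*)\le(a+\frac\eps2)\binom n2$. Put $\theta:=\eps/n^2$. Sample
$v_1,\dots,v_n$ independently from $p$, and let $S$ be the graph on
$\{1,\dots,n\}$ in which $ij$ is an edge if and only if $v_iv_j\in E(H)$.

Suppose that $S$ contains a copy of $F^*$. As $H$ is $F^*$-free, two indices
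$i\ne j$ of this copy satisfy $v_i=v_j$. Moreover, $i$ lies in a triangle of $S$,
so $v_i$ lies in a triangle of $H$. By \eqref{eq:triangle}, every vertex $u$ in a
triangle of $H$ has $p_u\le\theta$, so a given pair of samples coincides at such
a vertex with probability at most $\sum_u p_u\theta=\theta$. Hence $S$ contains
$F^*$ with probability at most $\binom n2\theta\le\frac\eps2$, and
\[ \Phi(H)\binom n2=\E\,e(S)\le\ex(n,F^*)+\frac\eps2\binom n2
   \le(a+\eps)\binom n2. \qedhere \]
\end{proof}

\section{The spectral Erd\H{o}s--Stone--Simonovits theorems}\label{sec:ESS}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Let $H$ be the spanning subgraph of $G$ formed by the edges $uv$ with
\[ m^{-3/5}\le x_ux_v\le m^{-2/5}. \]
The edges below this window contribute at most $2m\cdot m^{-3/5}=2m^{2/5}$ to
$\lambda=2\sum_{uv\in E(G)}x_ux_v$. The edges above it satisfy
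$x_ux_v\le m^{2/5}x_u^2x_v^2$, so they contribute at most
$m^{2/5}\Phi(G)\le m^{2/5}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cut}
 \lambda-3m^{2/5}\le 2\sum_{uv\in E(H)}x_ux_v\le\sqrt{2m\,\Phi(H)}.
\end{equation}
The window has $\beta^2/\alpha=m^{-1/5}\to0$, so Lemma \ref{lem:key} gives
$\Phi(H)\le a+o(1)$. Therefore $\lambda^2\le(a+o(1))2m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:walk}}

For walks, we replace the Cauchy--Schwarz step by the entropy bound
\eqref{eq:entropy} below. This bound is known; see Chao and Yu \cite{CY}, Liu,
Sun, Wang and Wu \cite{LSWW}, and Li \cite{Li26}. We recall its short derivation.

\begin{proof}[{\bf Proof of Theorem \ref{thm:walk}}]
It suffices to prove the bound as $\lambda\to\infty$, because
$\lambda^\ell/w_\ell(G)\to0$ if $\lambda$ stays bounded and $w_\ell(G)\to\infty$.
Passing to a component with spectral radius $\lambda$ does not increase $w_\ell$,
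so we may assume that $\bm x$ is positive. Put $h:=-\sum_vp_v\log p_v$.

Give each walk $v_1\cdots v_\ell$ the weight
$x_{v_1}x_{v_\ell}/\lambda^{\ell-1}$. Since
$A_G^{\ell-1}\bm x=\lambda^{\ell-1}\bm x$, these weights form a probability
distribution under which both $v_1$ and $v_\ell$ have law $p$. Its entropy is at
most the logarithm of the number of walks, that is,
\begin{equation}\label{eq:entropy}
 (\ell-1)\log\lambda+h\le\log w_\ell(G).
\end{equation}
Now choose an ordered edge $(u,v)$ with probability $x_ux_v/\lambda$, which is
the same distribution for walks with two vertices, and put
$Z:=\lambda x_ux_v/a$. By \eqref{eq:entropy},
\[ \log\frac{\lambda^\ell}{a\,w_\ell(G)}\le\log\frac\lambda a-h=\E\log Z. \]

Let $M:=\lambda^{1/3}\ge1$, and let $H$ be the spanning subgraph formed by the
edges on which $\frac13\le Z\le M$. The corresponding window for $x_ux_v$ has
$\beta^2/\alpha=3a\lambda^{-1/3}\to0$. Hence Lemma \ref{lem:key} gives
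$\E[Z\bm 1_{uv\in E(H)}]=\Phi(H)/a\le1+o(1)$. Also, $\E Z=\Phi(G)/a\le2$.
The quantity $1+\log z$ is negative for $0<z<\frac13$, at most $z$ for all $z>0$,
and at most $z(1+\log M)/M$ for $z>M$. Consequently,
\[ 1+\E\log Z\le\frac{\Phi(H)}a+\frac{2(1+\log M)}M\le1+o(1). \]
Thus $\E\log Z\le o(1)$, and so $\lambda^\ell\le(a+o(1))w_\ell(G)$.
\end{proof}

\section{The edge-spectral stability theorem}\label{sec:stab}

If Theorem \ref{thm:stab} fails for some $\eps>0$, then there is a sequence of
$F$-free graphs $G$ with $m\to\infty$ and $\lambda^2\ge(a-o(1))2m$, none of which
is within distance $\eps m$ of a graph of the required form. We fix such a
sequence and find graphs of that form at distance $o(m)$. We write $f\sim g$ for
$f=(1+o(1))g$. All error terms are uniform over vertices and edges.

Let $c:=\lambda/(2m)$ be the average of $x_ux_v$ over the edges of $G$. By
Theorem \ref{thm:main},
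\begin{equation}\label{eq:c}
 2mc^2=c\lambda=\frac{\lambda^2}{2m}\to a.
\end{equation}

\begin{lemma}\label{lem:typical}
There are a spanning subgraph $J$ of $G$ and a set $C\subseteq V(G)$ such that,
with degrees $d_v$ and neighborhoods $N(v)$ taken in $J$,
\begin{itemize}
\item[\rm(i)] $e(J)\sim m$, and $x_ux_v\sim c$ for every $uv\in E(J)$;
\item[\rm(ii)] $d_v\le(1+o(1))2mp_v$ for every $v\in V(G)$;
\item[\rm(iii)] $p(C)=1-o(1)$, and $p(N(v))\ge a-o(1)$ for every $v\in C$.
\end{itemize}
\end{lemma}

An inequality like (ii) also appears in the dense-core method of Fang, Lin and
Zhai; see \cite[Section 2]{FZZ}.

\begin{proof}
(i) Take $H$ from the proof of Theorem \ref{thm:main}. By \eqref{eq:cut} and
\eqref{eq:c},
\begin{align*}
 2\sum_{uv\in E(H)}(x_ux_v-c)^2+2(m-e(H))c^2
 &=\Phi(H)-4c\sum_{uv\in E(H)}x_ux_v+2mc^2\\
 &\le\Phi(H)-c\lambda+6cm^{2/5}\le o(1).
\end{align*}
So the left-hand side is at most $2mc^2\eta^3$ for some $\eta\in(0,1)$ with
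$\eta\to0$. Let $J$ consist of the edges of $H$ with $|x_ux_v-c|\le\eta c$. Every
other edge of $G$ contributes at least $2c^2\eta^2$ to the left-hand side. Hence
$e(J)\ge(1-\eta)m$.

(ii) The eigen-equation at $v$ gives
\[ 2mp_v=\frac{\lambda x_v^2}{c}=\frac1c\sum_{u:\,uv\in E(G)}x_ux_v
   \ge(1-\eta)d_v. \]

(iii) Let $C:=\{v: d_v>(1-\sqrt\eta)2mp_v\}$. The numbers $2mp_v-(1-\eta)d_v$ are
nonnegative, and their sum is $2m-2(1-\eta)e(J)\le4\eta m$. For $v\notin C$, this
number is at least $2m\sqrt\eta\,p_v$. Hence $p(V(G)\setminus C)\le2\sqrt\eta$.
If $v\in C$, then $d_v>0$, so $p_v>0$ and
\[ p(N(v))=\frac1{p_v}\sum_{u\in N(v)}(x_ux_v)^2
   \ge\frac{d_v}{p_v}(1-\eta)^2c^2\ge(1-o(1))2mc^2=a-o(1). \qedhere \]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:stab}}]
Take $J$ and $C$ from Lemma \ref{lem:typical}. By (ii), a vertex set of weight
$o(1)$ meets only $o(m)$ edges of $J$. Therefore
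\begin{equation}\label{eq:most}
 e(J[W])\sim m\quad\text{whenever } p(W)=1-o(1).
\end{equation}
Passing to a subsequence, we may assume that the same one of the following cases
always occurs.

\smallskip
\noindent{\bf Case 1.} Every edge of $J[C]$ has an end that lies in a triangle of
$J$.

Let $uv$ be an edge of $J[C]$, with $u$ in a triangle. By (i) and the identity in
\eqref{eq:triangle}, we have $p_u\sim c$, and then $p_v=(x_ux_v)^2/p_u\sim c$ as
well. By (iii), every vertex of $C$ has a neighbor in $C$. So $p_v\sim c$ for all
$v\in C$, which gives $|C|\sim1/c\to\infty$. Now \eqref{eq:most} and \eqref{eq:c}
yield
\[ e(J[C])\sim m\sim\frac{a|C|^2}2 . \]
By Theorem \ref{thm:ESstab}, the $F$-free graph $J[C]$ is at distance
$o(|C|^2)=o(m)$ from some $T_{C,r}$. Hence $d(G,T_{C,r})=o(m)$. This is also of
the required form for $r=2$, as $T_{C,2}$ is complete bipartite.

\smallskip
\noindent{\bf Case 2.} Some edge $uv$ of $J[C]$ has neither end in a triangle of
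$J$.

Then $A:=N(u)$ and $B:=N(v)$ are disjoint, and each is independent in $J$. By
(iii), we have $1\ge p(A\cup B)\ge2a-o(1)$. This forces $r=2$ and
$p(A\cup B)=1-o(1)$. By \eqref{eq:most}, the graphs $G$ and $K_{A,B}$ have
$(1-o(1))m$ edges in common. On the other hand, (ii), (i) and \eqref{eq:c} with
$a=\frac12$ give
\[ e(K_{A,B})=d_ud_v\le(1+o(1))4m^2(x_ux_v)^2\sim4m^2c^2\sim m. \]
Hence $d(G,K_{A,B})=o(m)$, which completes the proof.
\end{proof}

\section{Related results}\label{sec:related}

The estimates in Appendix \ref{sec:A} have two further consequences. Put
$\gamma:=1/(rt^{r+1})$.

First, the error term in Theorem \ref{thm:main} is polynomially small.
Substituting \eqref{eq:explicit} below, with $\beta^2/\alpha=m^{-1/5}$, into
\eqref{eq:cut} shows that every $F$-free graph with $m\ge1$ edges satisfies
\[ \lambda^2(G)\le\Big(1-\frac1r+O_F\big(m^{-\gamma/5}\big)\Big)2m. \]

Second, we recover the non-bipartite case of a supersaturation theorem.

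\begin{theorem}[Fang--Lin--Zhai \cite{FLZ}]
Fix $\eps>0$ and a $t$-vertex graph $F$ with $\chi(F)=r+1\ge3$. If $m$ is large,
then every graph $G$ with $m$ edges and $\lambda^2(G)\ge(1-\frac1r+2\eps)2m$
contains $\Omega_{F,\eps}(m^{t/2})$ copies of $F$.
\end{theorem}

\begin{proof}
Let $H$ consist of the edges with
$\eta m^{-1/2}\le x_ux_v\le\eta^{-1}m^{-1/2}$. As in \eqref{eq:cut}, we have
$\lambda-3\eta\sqrt m\le\sqrt{2m\,\Phi(H)}$, so $\Phi(H)\ge a+\eps$ for a small
constant $\eta=\eta(\eps)>0$. Put $\theta:=\eta^{-3}m^{-1/2}$, and map the
vertices of $F^*\supseteq F$ to independent samples from $p$. By Lemma
\ref{lem:hom} and \eqref{eq:triangle}, with probability at least
$\eps^{1/\gamma}$ the restriction to $F$ is a homomorphism into $H$ whose image
vertices all have weight at most $\theta$. Each such map has probability at most
$\theta^t$, and the non-injective ones have total probability at most
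$t^2\theta$. So at least $(\eps^{1/\gamma}-t^2\theta)\theta^{-t}=\Omega(m^{t/2})$
of them are injective.
\end{proof}

\appendix

\section{Alternative proof via convexity}\label{sec:A}

Here we prove Lemma \ref{lem:key} without Theorem \ref{thm:ESS}, so that Theorems
\ref{thm:main} and \ref{thm:walk} depend on no earlier extremal result. For a
graph $L$, let $\tau(L)$ be the probability that mapping the vertices of $L$ to
independent samples from $p$ gives a homomorphism from $L$ to $H$. The next lemma
is classical in substance. Its proof is the clique inequality of Moon and Moser
\cite{MM} followed by the convexity argument of Erd\H{o}s \cite{Erd64}, both
written with weights.

\begin{lemma}\label{lem:hom}
Let $H$ be any graph and let $p$ be a probability distribution on $V(H)$. If
$\Phi(H)\ge a+\eps$ with $\eps>0$, then $\tau(F^*)\ge\eps^{rt^{r+1}}$.
\end{lemma}

\begin{proof}
Write $\tau_s:=\tau(K_s)$, so that $\tau_1=1$ and $\tau_2=\Phi(H)$. Let $s\ge2$
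with $\tau_s>0$, and let $\sigma:=\tau(K_{s+1}^-)$, where $K_{s+1}^-$ is $K_{s+1}$
minus an edge. The Cauchy--Schwarz inequality, applied to the weight of the
common neighborhood of an $(s-1)$-clique, gives $\tau_s^2\le\tau_{s-1}\sigma$.
For each $i\le s$, the event that samples $v_1,\dots,v_s$ form a clique in which
$v_i$ is the only non-neighbor of a further sample has probability
$\sigma-\tau_{s+1}$. These events are disjoint, and none occurs when all $s+1$
samples form a clique. So $s(\sigma-\tau_{s+1})\le\tau_s-\tau_{s+1}$. Eliminating
$\sigma$, we get
\[ \frac1s\Big(1-\frac{\tau_{s+1}}{\tau_s}\Big)
   \le\frac1{s-1}\Big(1-\frac{\tau_s}{\tau_{s-1}}\Big). \]
By induction, $\tau_{s+1}/\tau_s\ge1-s(1-\Phi(H))\ge\eps$ for $1\le s\le r$.
Hence $\tau(K_{r+1})\ge\eps^r$.

Now let $L'$ arise from a graph $L$ by replacing one vertex with $t$ pairwise
non-adjacent copies. Let $Y$ be the conditional probability of obtaining a
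homomorphism from $L$, given the images of the other vertices. By Jensen's
inequality, $\tau(L')=\E Y^t\ge(\E Y)^t=\tau(L)^t$. Applying this to the $r+1$
vertices of $K_{r+1}$ in turn proves the lemma.
\end{proof}

\begin{proof}[{\bf Second proof of Lemma \ref{lem:key}}]
Let $k:=(r+1)t$ be the order of $F^*$. Since $H$ is $F^*$-free, every
homomorphism from $F^*$ to $H$ sends two vertices to the same vertex, and this
vertex lies in a triangle of $H$. By \eqref{eq:triangle} and the union bound,
$\tau(F^*)\le k^2\beta^2/\alpha$. If $\Phi(H)>a$, we apply Lemma \ref{lem:hom}
with $\Phi(H)-a$ in place of $\eps$. In either case,
\begin{equation}\label{eq:explicit}
 \Phi(H)\le a+\big(k^2\beta^2/\alpha\big)^{1/(rt^{r+1})}.
\end{equation}
So we may take $\theta:=\eps^{rt^{r+1}}/k^2$.
\end{proof}

\end{document}
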